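\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bka}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Steady plane Navier-Stokes flows past sparse obstacles\\ at all Reynolds numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Leray's problem of steady plane flow past an obstacle, for every velocity at infinity, when the obstacle is sufficiently sparse at every scale. This class contains Cantor sets of positive dimension, and no symmetry is assumed. We then identify the far field of the solution and prove the energy equality. For a self-similar Cantor set of small dimension $d$, the drag at speed $\la\ge1$ is comparable to $\la^{1+d}$, so the normalized Dirichlet integral is unbounded. The problem for a fixed smooth body is not settled here.
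\end{abstract}

\section{Introduction}\label{S1}

Let $K\subset\R^2$ be a nonempty compact set and $\Om=\R^2\setminus K$. Steady viscous flow past $K$ is described by
\begin{equation}\label{NS1}
-\Delta u+(u\cdot\nb)u+\nb p=0,\quad \dv u=0\qquad\text{in }\Om,
\end{equation}
\begin{equation}\label{NS2}
u|_K=0,\qquad \lim_{|x|\to\infty}u(x)=u_\infty .
\end{equation}
The vector $u_\infty\ne0$ is given. We choose the axes so that $u_\infty=\la e_1$ with $\la>0$. If $K$ has unit diameter, $\la$ is the Reynolds number. Our aim is to find obstacles for which \eqref{NS1}--\eqref{NS2} can be solved for every $u_\infty$.

The problem goes back to Leray \cite{Leray}. His method of invading domains gives a solution of \eqref{NS1} which has finite Dirichlet integral and vanishes on $K$, but it does not identify the limit at infinity. Solvability at all Reynolds numbers is on Yudovich's list of problems \cite{Yudovich}; see \cite{Galdi} for a survey. Following Gilbarg and Weinberger \cite{GW} and Amick \cite{Amick}, Korobkov, Pileckas and Russo \cite{KPR1,KPR2} proved that Leray's solution is nontrivial and tends to some constant vector.

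The known results which identify this vector require small data. Finn and Smith \cite{FS} solved the problem for small $\la$, and Korobkov and Ren \cite{KR} showed that Leray's solution has the right limit in that range. Recently Zhang \cite{Zhang} obtained the same conclusion when the Dirichlet integrals of Leray's approximations have upper limit less than $8\pi\la^2$. We know of no obstacle of positive capacity for which the problem has been solved for all $\la$.

As $K$ need not be smooth, we specify what is meant by a \emph{solution}. It is a field $u\in H^1_{loc}(\R^2)$ with the following properties:
\begin{itemize}
\item it is the limit in $H^1_{loc}(\R^2)$ of smooth solenoidal fields, each of which vanishes near $K$;
\item it satisfies
\begin{equation}\label{weak}
\int\nb u:\nb\ph-(u\otimes u):\nb\ph=0,\qquad\forall\ph\in C^\infty_{c,\si}(\Om);
\end{equation}
\item it tends uniformly to $u_\infty$ at infinity.
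\end{itemize}
The first property is the usual weak form of the no-slip condition. By standard interior regularity, $u$ is smooth in $\Om$ and satisfies \eqref{NS1} with a smooth pressure.

Let $m\in\mathbb N$ and $0<\rho<1$. We call $K$ \emph{$(m,\rho)$-sparse above the scale $\ell\ge0$} if
\begin{equation}\label{sparse}
K\cap\bar B(x,r)\ \text{ is covered by $m$ closed discs of radius $\rho r$},\qquad\forall x\in\R^2,\ \forall r>\ell .
\end{equation}
When $\ell=0$ we just say that $K$ is \emph{$(m,\rho)$-sparse}. The deviation from the stream is measured in units of the viscous length $1/\la$. We put
\begin{equation}\label{scale}
v(x)=\la^{-1}u(x/\la)-e_1,\qquad \de(x)=1+\dist(x,\la K),
\end{equation}
and let $X$ be the Banach space of vector fields with norm
\begin{equation}\label{X}
\norm{v}_X=\sup_{x\in\R^2}\Big\{\de(x)^{2/5}\norm{v_1}_{L^6(B(x,1))}+\de(x)^{7/10}\norm{v_2}_{L^6(B(x,1))}\Big\}.
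\end{equation}

\begin{theorem}[Existence]\label{th1}
For each $m\in\mathbb N$ there are positive constants $\rho_0$, $c_0$ and $C$, depending only on $m$, with the following property. Let $\rho\le\rho_0$ and $\la>0$, and let $K$ be $(m,\rho)$-sparse above the scale $1/\la$. Then \eqref{NS1}--\eqref{NS2} has exactly one solution with $\norm{v}_X\le c_0$, and this solution satisfies
\begin{equation}\label{th1-eq}
\norm{v}_X\le C|\log\rho|^{-1/2}.
\end{equation}
In particular, if $K$ is $(m,\rho)$-sparse, then \eqref{NS1}--\eqref{NS2} is solvable for every $u_\infty$.
\end{theorem}

{\it Comments for Theorem \ref{th1}:}
\begin{enumerate}
\item For $0<\theta\le1/4$, let $K_\theta$ be the Cantor set obtained from a unit segment by keeping, at each step, the two end pieces of relative length $\theta$. Its dimension is $d=\log2/\log(1/\theta)>0$, so it has positive capacity and the no-slip condition is effective.

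The set $K_\theta$ is $(4,\theta)$-sparse. Indeed, given $r$, take the least $n\ge0$ with $\theta^n\le r$. If $n\ge1$, distinct segments of generation $n-1$ are at distance at least $2\theta^{n-1}>2r$. So in every case a disc of radius $r$ meets at most four segments of generation $n+1$, and their length is at most $\theta r$. Hence for small $\theta$ the theorem applies to $K_\theta$ at every speed and every angle of incidence.

\item An arbitrary obstacle is $(1,\rho_0)$-sparse above the scale $1/\la$ when $\la$ is small. This is the case treated by Finn and Smith.

\item An obstacle containing a nontrivial continuum fails the hypothesis for large $\la$. Thus we fall short of Leray's problem for smooth bodies. Our method is perturbative, and its small parameter is a scale-invariant property of $K$ instead of the Reynolds number.

\item We split $K$ into clusters whose size is the viscous length, solve the Oseen problem for each cluster, and couple these solutions by the method of reflections (see \cite{HV}). The number of clusters is unbounded as $\la\to\infty$, so the estimates must not depend on it. Logarithmic cut-offs around small holes are familiar from homogenization \cite{Allaire}. The use of the faster decay of the transversal velocity is due to Smith \cite{Smith} and Finn and Smith \cite{FS}.
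\end{enumerate}

We turn to the far field. The force exerted on the obstacle is
\begin{equation}\label{force}
\cF=\int_{|x|=R}\big(\pd_nu-pn-(u\cdot n)u\big)\,dS,\qquad n=x/|x|,
\end{equation}
for any $R$ with $K\subset B(0,R)$. Let $E$ be the Oseen tensor, recalled in \S\ref{S2.3}.

\begin{theorem}[Spatial asymptotics]\label{th2}
The solution of Theorem \ref{th1} satisfies
\begin{equation}\label{th2-eq1}
u(x)=u_\infty-E(\la x)\cF+O(|x|^{-11/20})\qquad(|x|\to\infty).
\end{equation}
Its Dirichlet integral is finite, and
\begin{equation}\label{th2-eq2}
\int|\nb u|^2=\cF\cdot u_\infty .
\end{equation}
\end{theorem}

The constant in \eqref{th2-eq1} may depend on $K$ and $\la$. The term $E(\la x)\cF$ has order $|x|^{-1/2}$ in the wake. Expansions of this kind go back to Smith \cite{Smith}, who has a better remainder. We include a short proof because \eqref{th2-eq2} is needed for the next result.

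\begin{theorem}[Drag at large Reynolds number]\label{th3}
Let $K=K_\theta$, placed in any direction, with $\theta$ sufficiently small. There is $C_\theta$ such that for all $\la\ge1$ the solution of Theorem \ref{th1} satisfies
\begin{equation}\label{th3-eq}
C_\theta^{-1}\la^{1+d}\le\cF\cdot e_1\le C_\theta\la^{1+d}.
\end{equation}
\end{theorem}

{\it Comments for Theorem \ref{th3}:}
\begin{enumerate}
\item By \eqref{th2-eq2}, $\la^{-2}\int|\nb u|^2\sim\la^d\to\infty$. These flows therefore lie outside the range of \cite{FS,KR,Zhang}, and of any criterion which bounds the normalized Dirichlet integral.
\item The drag grows faster than in Stokes' linear law, and the drag coefficient $\la^{-2}\cF\cdot e_1$ tends to zero. The exponent is fixed by the dimension of the obstacle.
\end{enumerate}

Section \ref{S2} contains the geometric lemmas and the linear estimates. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in sections \ref{S3}, \ref{S4} and \ref{S5}.

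\medskip
{\it Notation}.\quad We write $\bka{x}=1+|x|$ and $\nb^\perp=(\pd_2,-\pd_1)$. The subscript $\si$ on a function space means that its elements are solenoidal. The open $1$-neighborhood of a set $S$ is $S^*$, and $[f](x)=\norm{f}_{L^6(B(x,1))}$. In sections \ref{S2} and \ref{S3}, the constants in $\lesssim$ and $\sim$ depend only on $m$ and on the exponents involved.

\section{Preliminaries}\label{S2}

The field $\la^{-1}u(x/\la)$ solves the same problem with obstacle $\la K$ and limit $e_1$. Until the end of section \ref{S4} we therefore take $\la=1$, so that \eqref{sparse} holds for $r>1$. We set
\begin{equation}
L=7m,\qquad\eta=\tfrac1{20},\qquad\e=|\log\rho|^{-1/2},
\end{equation}
and always assume that $\rho$ is small in terms of $m$. In particular $\rho L\le1$ and $\rho\le m^{-1/\eta}$.

\subsection{Clusters}\label{S2.1}

\begin{lemma}\label{cluster}
The set $K$ is the union of compact sets $K_1,\dots,K_N$ at mutual distances at least $4$. If we choose $x_i\in K_i$, then $K_i\subset B(x_i,L-4)$, and $K_i$ is covered by $m$ closed discs of radius $\rho L$. Moreover, for all $x\in\R^2$,
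\begin{equation}\label{count}
\#\{i:|x_i-x|\le R\}\le mR^\eta\qquad(R\ge1),
\end{equation}
\begin{equation}\label{sum}
\sum_i\bka{x-x_i}^{-s}\lesssim\de(x)^{\eta-s}\qquad(s>\eta).
\end{equation}
\end{lemma}

\begin{proof}
Call two points of $K$ equivalent if they are joined by a finite chain in $K$ with steps of length at most $4$. There are finitely many classes $K_i$. They are compact and at mutual distances at least $4$.

By \eqref{sparse}, $K\cap\bar B(x_i,L)$ is covered by $m$ discs of radius $\rho L\le1$. Suppose a chain starting at $x_i$ leaves $B(x_i,L-4)$, and stop it at its first point outside. The distances of its points from $x_i$ lie in $m$ intervals of length at most $2$. They start at $0$ and change by at most $4$ at each step. So they are at most $2m+4(m-1)<L-4$, a contradiction. This proves the assertions on $K_i$.

Let $n\ge0$ be the least integer with $\rho^nR\le1$. Iterating \eqref{sparse}, we cover $K\cap\bar B(x,R)$ by $m^n\le mR^\eta$ discs of radius at most $1$. Each of them contains at most one $x_i$, which gives \eqref{count}. Since $\bka{x-x_i}\ge\de(x)$ for all $i$, a dyadic summation gives \eqref{sum}.
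\end{proof}

Note that $\de$ is $1$-Lipschitz and that $\de(x)\sim\min_i\bka{x-x_i}$.

\subsection{An extension lemma}\label{S2.2}

\begin{lemma}\label{ext}
Let $g$ be smooth and solenoidal in $K_i^*$. There is $\tilde g\in C^\infty_{c,\si}(K_i^*)$ which equals $g$ near $K_i$ and satisfies
\[
\norm{\tilde g}_{H^1}\lesssim\e\norm{g}_{C^1(K_i^*)}.
\]
\end{lemma}

\begin{proof}
We may assume $\norm{g}_{C^1(K_i^*)}=1$. Cover $K_i$ by at most $m$ closed discs of radius $2\rho L$ with centers $z_j\in K_i$, and put $t=(2\rho L)^{1/(m^2+1)}$. One of the intervals $(t^{k+1},t^k]$, $0\le k\le m^2$, contains none of the distances $|z_j-z_l|$. Call it $(\alpha,\beta]$. Then $2\rho L\le\alpha$ and $2\alpha\le\beta\le1$, so $|z_j-z_l|\le\alpha$ is an equivalence relation. Pick one center $y$ from each class. The discs $\bar B(y,2\alpha)$ cover $K_i$, and the discs $B(y,\beta/2)$ are disjoint subsets of $K_i^*$.

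In $B(y,\beta/2)$ write $g=\nb^\perp\psi$ with $\psi(y)=0$, so that $|\psi|\le r:=|x-y|$. Let $\Lambda=\log(\beta/4\alpha)\sim\e^{-2}$. Fix a smooth function $\zeta_0$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[3/4,\infty)$, and define in this disc
\[
\zeta=\zeta_0\Big(\Lambda^{-1}\log\frac r{2\alpha}\Big),\qquad\tilde g=\nb^\perp(\zeta\psi).
\]
The support of $\zeta$ lies in $\{r\le e^{-\Lambda/4}\beta/2\}$. For $k=1,2$ we have $|\nb^k\zeta|\lesssim\Lambda^{-1}r^{-k}$, and $\nb^k\zeta=0$ for $r<2\alpha$. Hence
\[
\int_{B(y,\beta/2)}|\tilde g|^2+|\nb\tilde g|^2\lesssim e^{-\Lambda/2}+\Lambda^{-2}\int_{2\alpha}^{\beta/2}\frac{dr}r\lesssim\e^2 .
\]
We sum over the centers $y$ and put $\tilde g=0$ elsewhere.
\end{proof}

\subsection{The Oseen system in the plane}\label{S2.3}

The fundamental tensor of $-\Delta z+\pd_1z+\nb q=f$, $\dv z=0$, has Fourier transform
\[
\hat E(\xi)=\frac{P(\xi)}{|\xi|^2+i\xi_1},\qquad P(\xi)=I-\frac{\xi\otimes\xi}{|\xi|^2}.
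\]
In polar coordinates one checks that $|\hat E|$ and $|\xi|^2|\hat E|^2$ are locally integrable. Let $G=\frac1{2\pi}e^{x_1/2}\mathrm K_0(|x|/2)$, where $\mathrm K_0$ is the modified Bessel function, and let $H=-\frac1{2\pi}\log|x|$. Then
\[
E_{22}=\pd_1(G-H),\qquad E_{12}=E_{21}=-\pd_2(G-H),\qquad E_{11}=G-E_{22}.
\]

Put $\tau(x)=|x|-x_1$. For $|x|\ge1$ we have $G=e^{-\tau/2}g(|x|)$ with $g^{(n)}(r)=O(r^{-1/2-n})$. Also $\pd_1\tau=-\tau/|x|$, $|\nb\tau|^2=2\tau/|x|$ and $|\nb^2\tau|\lesssim1/|x|$. Therefore, for $|x|\ge1$,
\begin{equation}\label{E0}
|E_{11}|\lesssim|x|^{-1}+|x|^{-1/2}e^{-\tau/2},\qquad|E_{12}|+|E_{22}|+|\nb E|\lesssim|x|^{-1}.
\end{equation}
To bound $\nb E$ more precisely, let
\[
k_\nu(x)=\bka{x}^{-2}+\bka{x}^{(\nu-3)/2}e^{-\tau(x)/4},\qquad\nu=0,1.
\]
The same formulas, together with the expansion of $\mathrm K_0$ at the origin, give
\begin{equation}\label{E1}
|\pd_lE_{ij}(x)|\lesssim|x|^{-1}1_{|x|<1}+
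\begin{cases}k_1(x)&\text{if }(i,j,l)=(1,1,2),\\ k_0(x)&\text{otherwise.}\end{cases}
\end{equation}

We also need interior estimates. Suppose that $z\in L^2(B(x,1))$ is solenoidal and solves the Oseen system with force $\dv F$ in this disc, in the sense of distributions tested against solenoidal fields. If $\psi$ is its stream function, then $\Delta^2\psi-\pd_1\Delta\psi$ is a sum of second derivatives of $F$. Elliptic regularity gives
\begin{equation}\label{int1}
\norm{z}_{H^1(B(x,1/2))}\lesssim\norm{z}_{L^2(B(x,1))}+\norm{F}_{L^2(B(x,1))}.
\end{equation}
If $F=0$, then $z$ is smooth and
\begin{equation}\label{int2}
|z(x)|+|\nb z(x)|\lesssim[z](x).
\end{equation}

\begin{lemma}\label{conv}
If $\nu\in\{0,1\}$ and $\nu/2+\eta<s<1$, then $k_\nu*\de^{-s}\lesssim\de^{\nu/2+\eta-s}$.
\end{lemma}

\begin{proof}
Let $A_1=B(0,2)$, and let $A_R=\{R\le|y|<2R\}$ for $R=2,4,8,\dots$. On $A_R$ we have $\tau(y)\ge y_2^2/(4R)$, and so
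\begin{equation}\label{h}
k_\nu(y)\lesssim h_{\nu,R}(y_2):=R^{-2}1_{|y_2|\le2R}+R^{(\nu-3)/2}e^{-y_2^2/(16R)},\qquad\int_\R h_{\nu,R}\lesssim R^{\nu/2-1}.
\end{equation}
Let $J_R=\int_{A_R}k_\nu(y)\de(x-y)^{-s}dy$. If $R\le\de(x)/4$, then $\de(x-y)\ge\de(x)/2$ on $A_R$, and
\begin{equation}\label{near}
J_R\lesssim R^{\nu/2}\de(x)^{-s}.
\end{equation}

Now let $R>\de(x)/4$. For $y\in A_R$, the point $x_i$ nearest to $x-y$ lies in $B(x,CR)$. By \eqref{count} there are $O(R^\eta)$ such points. Since $s<1$, for each $y_2$ we get
\[
\int_{\{y_1:\,y\in A_R\}}\de(x-y)^{-s}dy_1\lesssim\sum_{|x_i-x|<CR}\int_{-2R}^{2R}\bka{x-y-x_i}^{-s}dy_1\lesssim R^{\eta+1-s}.
\]
With \eqref{h} this gives $J_R\lesssim R^{\nu/2+\eta-s}$. Summing over $R$ proves the lemma.
\end{proof}

For $v,w\in X$ define, with summation over repeated indices,
\begin{equation}\label{Q}
Q(v,w)_i=-\pd_lE_{ij}*(v_lw_j).
\end{equation}

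\begin{lemma}\label{bil}
The field $Q=Q(v,w)$ is solenoidal and solves the Oseen system in $\R^2$ with force $-\dv(v\otimes w)$. Moreover,
\begin{equation}\label{Qest}
\norm{Q}_X+\sup_x\norm{Q}_{H^1(B(x,L))}\lesssim\norm{v}_X\norm{w}_X .
\end{equation}
\end{lemma}

\begin{proof}
Let $\norm{v}_X=\norm{w}_X=1$. By H\"older's inequality,
\begin{equation}\label{prod}
\norm{v\otimes w}_{L^3(B(y,1))}\lesssim\de(y)^{-4/5},\qquad\norm{v_2w_1}_{L^3(B(y,1))}\le\de(y)^{-11/10}.
\end{equation}
The singular term in \eqref{E1} belongs to $L^{3/2}$, so it contributes $O(\de^{-4/5})$ to $Q$. The kernels $k_\nu$ change by a bounded factor under shifts of length at most $1$. Hence, for any $f$,
\[
(k_\nu*|f|)(x)\lesssim\int k_\nu(x-y)\norm{f}_{L^1(B(y,1))}\,dy.
\]
The exceptional kernel $\pd_2E_{11}$ occurs only in $Q_1$, where it acts on $v_2w_1$. Using Lemma \ref{conv} with $\nu=0$ and $s=4/5$ for all other terms, we obtain
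\begin{equation}\label{Qpt}
|Q_1|\lesssim\de^{-3/4}+k_1*\de^{-11/10},\qquad|Q_2|\lesssim\de^{-3/4}.
\end{equation}
The same lemma with $\nu=1$ gives $k_1*\de^{-11/10}\le k_1*\de^{-19/20}\lesssim\de^{-2/5}$. This bounds $\norm{Q}_X$.

The equations for $Q$ hold when $v\otimes w$ has compact support. They follow in general by truncation and dominated convergence. The $H^1$ bound then follows from \eqref{int1}.
\end{proof}

\subsection{The Oseen problem for one cluster}\label{S2.4}

Fix $i$ and write $B_i=B(x_i,L)$. Let $V_i$ be the closure of $C^\infty_{c,\si}(\R^2\setminus K_i)$ in $H^1_\si(\R^2)$, and let
\[
Y_i=\{T\in(H^1_\si(\R^2))':\ T|_{V_i}=0\}.
\]
This Hilbert space consists of the forces that the cluster can exert.

We first extend these functionals to fields without decay. Let $\chi_i\in C_c^\infty(B_i)$ be a translate of a fixed cut-off function, equal to $1$ on $B(x_i,L-1)$. For solenoidal $g\in H^1_{loc}(\R^2)$, write $g=\nb^\perp\psi$ with $\int_{B_i}\psi=0$, and put $\Pi_ig=\nb^\perp(\chi_i\psi)$. Then $\Pi_ig=g$ on $B(x_i,L-1)$, and $\norm{\Pi_ig}_{H^1}\lesssim\norm{g}_{H^1(B_i)}$. We have $g-\Pi_ig\in V_i$ for $g\in C^\infty_{c,\si}(\R^2)$, and by density for all $g\in H^1_\si$. So $\bka{T,g}:=\bka{T,\Pi_ig}$ extends $T\in Y_i$, and
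\begin{equation}\label{T1}
|\bka{T,g}|\lesssim\norm{T}\,\norm{g}_{H^1(B_i)}.
\end{equation}

Suppose in addition that $g$ is smooth in $K_i^*$, and take $\tilde g$ from Lemma \ref{ext}. The field $\Pi_ig-\tilde g$ has compact support disjoint from $K_i$, so it lies in $V_i$ by mollification. Thus
\begin{equation}\label{T2}
|\bka{T,g}|\lesssim\e\norm{T}\,\norm{g}_{C^1(K_i^*)}.
\end{equation}

By \eqref{T1} and the Hahn--Banach theorem, $T$ is represented on solenoidal fields by a distribution $f=f_0+\dv F$. Here $f_0$ and $F$ are supported in $\bar B_i$, and $\norm{f_0}_2+\norm{F}_2\lesssim\norm{T}$. We set
\[
\cE T=E*f .
\]
This does not depend on the choice of $f$, because $E(-\,\cdot)*\ph$ is solenoidal for every test field $\ph$. In particular $\cE$ is linear.

\begin{lemma}\label{one}
(i) For $T\in Y_i$, the field $z=\cE T$ is solenoidal and satisfies
\begin{equation}\label{zeq}
\int\nb z:\nb\ph+\pd_1z\cdot\ph=\bka{T,\ph},\qquad\forall\ph\in H^1_\si,
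\end{equation}
\begin{equation}\label{zest}
\norm{\nb z}_2\lesssim\norm{T},\qquad[z_1](x)\lesssim\bka{x-x_i}^{-1/2}\norm{T},\qquad[z_2](x)\lesssim\bka{x-x_i}^{-1}\norm{T}.
\end{equation}

(ii) For each solenoidal $g\in H^1_{loc}(\R^2)$ there is a unique $T=\cS_ig\in Y_i$ such that
\begin{equation}\label{Sdef}
\bka{T',\cE T-g}=0,\qquad\forall T'\in Y_i .
\end{equation}
It satisfies $\norm{\cS_ig}\lesssim\norm{g}_{H^1(B_i)}$. If $g$ is smooth in $K_i^*$, then also $\norm{\cS_ig}\lesssim\e\norm{g}_{C^1(K_i^*)}$.
\end{lemma}

\begin{proof}
(i) Split $z=z'+z''$ into the frequencies $|\xi|\le1$ and $|\xi|>1$. For $|\xi|\le1$ we have $|\hat f|\lesssim\norm{T}$, and the integrability properties of $\hat E$ give
\[
\norm{\widehat{z'}}_1+\norm{\nb z'}_2\lesssim\norm{T}.
\]
Also $\norm{z''}_{H^1}\lesssim\norm{f}_{H^{-1}}\lesssim\norm{T}$. Hence
\begin{equation}\label{zloc}
\norm{\nb z}_2+\norm{z}_{H^1(B(x_i,3L))}\lesssim\norm{T}.
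\end{equation}
The bounds on $[z_1]$ and $[z_2]$ follow from \eqref{zloc} and the Sobolev embedding if $|x-x_i|\le2L$, and from \eqref{E0} otherwise. Equation \eqref{zeq} holds for $\ph\in C^\infty_{c,\si}(\R^2)$ by the definition of $E$, and in general by density.

(ii) The bilinear form $(T,T')\mapsto\bka{T',\cE T}$ is bounded on $Y_i$ by \eqref{T1} and \eqref{zloc}. We apply Parseval's formula to $z'$ and $z''$ separately and take the real part. This gives
\[
\bka{T,\cE T}=\frac1{(2\pi)^2}\int\frac{|\xi|^2|P\hat f|^2}{|\xi|^4+\xi_1^2}\,d\xi=\norm{\nb z}_2^2 .
\]
By \eqref{zeq}, $\norm{T}\le2\norm{\nb z}_2$, so the form is coercive. The assertions now follow from the Lax--Milgram theorem, \eqref{T1} and \eqref{T2}.
\end{proof}

\section{Existence of flows past sparse obstacles}\label{S3}

Here we prove Theorem \ref{th1}. We look for $u=e_1+v$ in the form
\begin{equation}\label{rep}
v=Q(v,v)+\sum_{i=1}^N\cE T_i,\qquad T_i\in Y_i,
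\end{equation}
and impose the no-slip condition in the form
\begin{equation}\label{bc}
\bka{T',e_1+v}=0,\qquad\forall T'\in Y_i,\quad1\le i\le N.
\end{equation}

\subsection{Construction of a fixed point}

Give $Y=Y_1\times\dots\times Y_N$ the maximum norm, and define $\mathcal A:Y\to Y$ by
\[
(\mathcal AT)_i=\cS_i\sum_{j\ne i}\cE T_j .
\]
When \eqref{rep} holds, Lemma \ref{one} (ii) shows that \eqref{bc} is equivalent to
\begin{equation}\label{system}
T_i+(\mathcal AT)_i=-\cS_i\big(e_1+Q(v,v)\big),\qquad1\le i\le N.
\end{equation}

If $x\in K_i^*$ and $j\ne i$, then $B(x,1)$ does not meet $K_j$, and $\cE T_j$ solves the homogeneous Oseen system there. By \eqref{int2}, \eqref{zest} and \eqref{sum},
\[
\Big\|\sum_{j\ne i}\cE T_j\Big\|_{C^1(K_i^*)}\lesssim\norm{T}_Y\,\sup_x\sum_j\bka{x-x_j}^{-1/2}\lesssim\norm{T}_Y .
\]
Lemma \ref{one} (ii) now gives $\norm{\mathcal A}\lesssim\e$, with a constant independent of $N$. So for small $\rho$, the system \eqref{system} has a unique solution $T=T(v)$ for each $v\in X$. Since $\norm{\cS_ie_1}\lesssim\e$, Lemma \ref{bil} gives
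\begin{equation}\label{Test}
\begin{split}
\norm{T(v)}_Y&\lesssim\e+\norm{v}_X^2,\\
\norm{T(v)-T(w)}_Y&\lesssim(\norm{v}_X+\norm{w}_X)\norm{v-w}_X .
\end{split}
\end{equation}

Next, \eqref{zest} and \eqref{sum} show that $z=\sum_i\cE T_i$ satisfies
\[
[z_1]\lesssim\de^{-9/20}\norm{T}_Y,\qquad[z_2]\lesssim\de^{-19/20}\norm{T}_Y.
\]
Hence $\norm{z}_X\lesssim\norm{T}_Y$. Define $\Phi(v)=Q(v,v)+\sum_i\cE T_i(v)$. There is $C_0=C_0(m)$ such that
\[
\norm{\Phi(v)}_X\le C_0(\e+\norm{v}_X^2),\qquad
\norm{\Phi(v)-\Phi(w)}_X\le C_0(\norm{v}_X+\norm{w}_X)\norm{v-w}_X .
\]
Let $c_0=1/(4C_0)$, and take $\rho_0$ so small that $C_0\e\le c_0/2$. Then $\Phi$ is a contraction of the ball $\norm{v}_X\le c_0$. Its fixed point satisfies \eqref{rep}, \eqref{bc} and
\begin{equation}\label{final}
\norm{v}_X+\norm{T}_Y\lesssim\e .
\end{equation}

\subsection{Equivalence to a solution}

Choose $\zeta_i\in C_c^\infty(K_i^*)$ equal to $1$ near $K_i$. These functions have disjoint supports.

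\medskip
{\bf The fixed point is a solution}. By Lemmas \ref{bil} and \ref{one}, $u=e_1+v$ is solenoidal and belongs to $H^1_{loc}(\R^2)$. It satisfies
\begin{equation}\label{full}
\int\nb u:\nb\ph-(u\otimes u):\nb\ph=\sum_i\bka{T_i,\ph},\qquad\forall\ph\in C^\infty_{c,\si}(\R^2).
\end{equation}
This contains \eqref{weak}. The pointwise bounds for $Q$ in the proof of Lemma \ref{bil}, together with \eqref{E0}, show that $v\to0$ uniformly at infinity.

It remains to check the no-slip condition. Write $u=\nb^\perp\psi$. By \eqref{bc}, $\Pi_iu$ is annihilated by $Y_i$, and so it belongs to $V_i$. Passing to stream functions, we find smooth $\psi_{i,n}$ whose gradients vanish near $K_i$ and which tend to $\psi$ in $H^2(B(x_i,L-1))$. Let $\psi_{0,n}$ be mollifications of $\psi$, and put
\[
u_n=\nb^\perp\Big(\sum_i\zeta_i\psi_{i,n}+\Big(1-\sum_i\zeta_i\Big)\psi_{0,n}\Big).
\]
These fields are smooth and solenoidal, vanish near $K$, and tend to $u$ in $H^1_{loc}$. Thus $u$ is a solution, and \eqref{th1-eq} follows from \eqref{final}.

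\medskip
{\bf A solution in $X$ is a fixed point}. Let $u=e_1+v$ be any solution with $v\in X$, and let $\bka{T,\ph}$ denote the left side of \eqref{full}. For $\ph=\nb^\perp\phi\in C^\infty_{c,\si}(\R^2)$ put
\[
\bka{T_i,\ph}=\bka{T,\nb^\perp(\zeta_i\phi)}.
\]
By \eqref{weak}, this is unchanged when a constant is added to $\phi$. Poincar\'e's inequality then shows that $T_i$ is bounded on $H^1_\si$. Again by \eqref{weak}, $T_i\in Y_i$ and $T=\sum_iT_i$.

The field $h=v-Q(v,v)-\sum_i\cE T_i$ belongs to $X$ and solves the homogeneous Oseen system in $\R^2$. Its Fourier transform is supported at the origin, so $h$ is a polynomial, and therefore $h=0$. This is \eqref{rep}. Condition \eqref{bc} holds for smooth solenoidal fields vanishing near $K$, and it passes to their limit $u$ by \eqref{T1}. Hence $v=\Phi(v)$. This proves uniqueness in the ball $\norm{v}_X\le c_0$ and completes the proof of Theorem \ref{th1}. \hfill$\square$

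\section{Spatial asymptotics and energy equality}\label{S4}

We now prove Theorem \ref{th2}. In this section constants may depend on $K$, so $\de(x)\sim\bka{x}$.

We first improve the bound for $k_1*\de^{-11/10}$, using the decomposition in the proof of Lemma \ref{conv}. The terms with $R\le\de(x)/4$ are estimated as in \eqref{near}, and their sum is $O(\bka{x}^{-3/5})$. For larger $R$ we integrate first over all $y_1\in\R$, and obtain
\[
J_R\lesssim\int_\R h_{1,R}(t)\,\bka{x\cdot e_2-t}^{-1/10}dt\lesssim R^{-11/20}.
\]
By \eqref{Qpt}, $Q(v,v)=O(|x|^{-11/20})$. The distributions representing the $T_i$ have compact support, and $|\nb E|\lesssim|x|^{-1}$. So \eqref{rep} gives
\begin{equation}\label{asy}
v(x)=E(x)b+O(|x|^{-11/20}),\qquad b_j=\sum_i\bka{T_i,e_j}.
\end{equation}
In \eqref{full} take $\ph$ equal to $e_j$ near $\bar B(0,R)$, where $K\subset B(0,R)$. Integrating by parts in $\{|x|>R\}$ and using \eqref{NS1}, we find $b=-\cF$. This proves \eqref{th2-eq1}.

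By \eqref{asy} and \eqref{E0}, $v\in L^4(\R^2)$. The multiplier $|\xi|^2\hat E$ is bounded, so $\norm{\nb Q(v,v)}_2\lesssim\norm{v}_4^2$, first for truncations of $v\otimes v$ and then in the limit. With \eqref{zest} this gives $\nb v\in L^2(\R^2)$.

For the energy equality, write $v=\nb^\perp\psi$. Let $\chi_R$ be a standard cut-off function, equal to $1$ on $B(0,R)$ and supported in $B(0,2R)$. Let $\psi_R$ be $\psi$ minus its mean over $A_R$, and put $\ph_R=\nb^\perp(\chi_R\psi_R)$. By Poincar\'e's inequality on $A_R$, we have $\ph_R\to v$ in $L^4$ and $\nb\ph_R\to\nb v$ in $L^2$. By density we may use $\ph_R$ in \eqref{full}. For large $R$ we get
\begin{equation}\label{en}
\int\nb v:\nb\ph_R+\pd_1v\cdot\ph_R+(v\cdot\nb)v\cdot\ph_R=\sum_i\bka{T_i,v}.
\end{equation}
The last term on the left tends to zero, because $\int(v\cdot\nb)\ph_R\cdot\ph_R=0$. The middle term equals
\[
-\frac12\int\pd_1\chi_R\,|\nb\psi|^2-\int\nb\psi\cdot\pd_1(\psi_R\nb\chi_R).
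\]
Its absolute value is at most
\[
CR^{-1}\norm{v}_{L^2(A_R)}^2\le C\norm{v}_{L^4(A_R)}^2\to0.
\]
Letting $R\to\infty$ in \eqref{en} and using \eqref{bc}, we conclude that
\begin{equation}\label{energy}
\int|\nb u|^2=-\sum_i\bka{T_i,e_1}=\cF\cdot e_1 .
\end{equation}

Undoing the scaling multiplies the force by $\la$ and the Dirichlet integral by $\la^2$. This gives Theorem \ref{th2} for every $\la$. \hfill$\square$

\section{Drag at large Reynolds number}\label{S5}

Finally we prove Theorem \ref{th3}. We work with the rescaled solution $u=e_1+v$ past $\la K_\theta$, with $m=4$ and $\rho=\theta$. By \eqref{energy}, it suffices to show that $\int|\nb u|^2$ is comparable to $\la^d$, with constants depending only on $\theta$.

Choose $n\ge0$ with $\theta<\la\theta^n\le1$. Then $\la^d\le2^n\le2\la^d$. The obstacle consists of $2^n$ copies of $K_\theta$, each scaled by the factor $\la\theta^n$. Each copy has diameter at most $1$ and so lies in a single cluster. Hence $N\le2^n$. By \eqref{energy}, \eqref{T2} and \eqref{final},
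\[
\int|\nb u|^2\le C\e^2N\le C\la^d .
\]

For the lower bound, let $S$ be one of these copies, and let $B$ be a disc of radius $2$ centered at a point of $S$. The natural probability measure $\mu$ on $S$ satisfies $\mu(B(x,r))\le C_\theta r^d$. So its logarithmic energy, and hence its $H^{-1}$ norm, is bounded in terms of $\theta$. Together with Poincar\'e's inequality this gives
\[
\Big|\frac1{|B|}\int_Bf-\int f\,d\mu\Big|\le C_\theta\norm{\nb f}_{L^2(B)},\qquad f\in C^\infty(\bar B).
\]
We apply this to the first components of smooth fields which vanish near the obstacle and tend to $u$ in $H^1_{loc}$. By \eqref{final}, the mean of $u_1$ over $B$ is at least $1-C\e$, which exceeds $1/2$ when $\theta$ is small. It follows that $\int_B|\nb u|^2\ge c_\theta>0$.

The copies span disjoint collinear segments of length greater than $\theta$. So the overlap of the discs $B$ is bounded in terms of $\theta$. Summing over the copies, we obtain
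\[
\int|\nb u|^2\ge c_\theta2^n\ge c_\theta\la^d .
\]
This proves Theorem \ref{th3}. \hfill$\square$

\end{document}
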